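# Degree, cycle type and rotational symmetry of permutations: exact counts and real zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zakeri counted $n$-cycles by degree (cyclic descent number), and a theorem of Fulman gives the corresponding count in every conjugacy class. We determine the joint distribution of cycle type, degree and rotational symmetry order by a combinatorial argument. This gives closed formulas for two families of numbers left open by Zakeri. We then prove that the degree polynomial of the $n$-cycles commuting with any given rotation is real-rooted, with exactly three exceptions. We deduce that Zakeri's numbers are log-concave with a peak at $\lfloor n/2\rfloor$.

## 1. Known and new results

Let $n\ge2$, identify $\mathbb Z_n$ with $\{0,\dots,n-1\}$, and let $\rho(i)=i+1$. The *degree* of a permutation $\nu$ of $\mathbb Z_n$ is
$$\operatorname{cd}(\nu)=\#\{i\in\mathbb Z_n:\nu(i)>\nu(i+1)\}.$$
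Omitting $i=n-1$ gives the descent number $\operatorname{des}(\nu)$. The *symmetry order* $\operatorname{sym}(\nu)$ is the number of rotations $\rho^i$ that commute with $\nu$. A *combinatorial type* is an orbit under conjugation by $\rho$.

We write $C_\lambda$ for the class of cycle type $\lambda$, $(a,b)$ for the greatest common divisor, and $[a]_k=1+k+\dots+k^{a-1}$. The functions of Möbius and Euler are $\mu$ and $\varphi$.

### Previous results

Zakeri [Z, Theorem 1.1], building on work with Petersen [PZ], proved that the number of $n$-cycles of degree $d$ is
$$N_{n,d}=\sum_{i=0}^{d-1}(-1)^i\binom ni\Delta_n(d-i),\qquad \Delta_n(k)=\sum_{t\mid n}\mu(t)[n/t]_k. \tag{1}$$
He also proved a central limit theorem, and showed that for $n\ge5$ the mean and variance of the degree are
$$m_n=\frac n2-\frac1{n-1},\qquad \sigma_n^2=\frac n{12}+\frac n{(n-1)^2(n-2)}. \tag{2}$$

The most general previous count that I know is due to Fulman [F, §4]. Using the Whitehouse module, he found the distribution of degree on every $C_\lambda$. The analogue for ordinary descents is in [GR, DMP]. None of these counts records the symmetry order.

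Zakeri left three problems open.

1. Count $n$-cycles by degree and symmetry order together, and count combinatorial types by degree [Z, §2.3, §4.3]. He computed the latter numbers case by case for $n\le12$.
2. Find a combinatorial proof of the degree counts, for $n$-cycles or for other classes [Z, §1]. The lack of such a proof is also noted in [F].
3. Prove the numerical observation that $(N_{n,d})_d$ is unimodal with a peak at $\lfloor n/2\rfloor$ [Z, §5.2].

We solve all three.

### New results

Let $\lambda\vdash n$ and $n=rs$. For $\ell\ge1$ and $0\le c<s$ put
$$M_{\ell,c}(k)=\frac1{\ell s}\sum_{t\mid\ell,\ (t,s)\mid c}\mu(t)\,(t,s)\,(k^{\ell/t}-1).$$
With brackets denoting extraction of a coefficient, define
$$Q_{\lambda,s}(k)=\frac n{k-1}\,[z_{\lambda_1}z_{\lambda_2}\cdots]\prod_{\ell\ge1}\prod_{c=0}^{s-1}\Big(1-z_{\ell s/(c,s)}^{\,(c,s)}\Big)^{-M_{\ell,c}(k)}.$$
This is a polynomial in $k$, because $M_{\ell,c}(1)=0$. Let $F^s_{\lambda,d}$ be the number of $\nu\in C_\lambda$ with $\operatorname{cd}(\nu)=d$ and $s\mid\operatorname{sym}(\nu)$.

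**Theorem A.** *The number $F^s_{\lambda,d}$ is zero unless $s\mid d-1$, in which case*
$$F^s_{\lambda,d}=\sum_{i=0}^{(d-1)/s}(-1)^i\binom{n/s}{i}Q_{\lambda,s}(d-si). \tag{3}$$
*The number of $\nu\in C_\lambda$ of degree $d$ and symmetry order exactly $s$, and the number of combinatorial types of degree $d$ in $C_\lambda$, are respectively*
$$N^s_{\lambda,d}=\sum_{t\mid n/s}\mu(t)F^{st}_{\lambda,d},\qquad T_{\lambda,d}=\frac1n\sum_{s\mid(n,d-1)}\varphi(s)F^s_{\lambda,d}. \tag{4}$$
*For $n$-cycles,*
$$Q_{(n),s}(k)=\varphi(s)\sum_{t\mid r,\ (t,s)=1}\mu(t)[r/t]_k. \tag{5}$$

The case $s=1$ of (3) is equivalent to Fulman's theorem, and the subcase $\lambda=(n)$ is (1). As an example of (4),
$$T_{(12),7}=\tfrac1{12}(8893248+1520+2\cdot168+2\cdot8)=741260,$$
in agreement with Zakeri's table.

**Theorem B.**

(i) *For $s\mid n$, the polynomial $W_{n,s}(x)=\sum_jF^s_{(n),1+sj}\,x^j$ is real-rooted, except exactly when $s=1$ and $n\in\{5,6,7\}$. In particular, $\sum_dN_{n,d}x^d$ is real-rooted for all $n\ge8$.*

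(ii) *Suppose that $\lambda$ has no repeated part greater than $1$. Then $\sum_{\nu\in C_\lambda}x^{\operatorname{des}(\nu)}$ is real-rooted. So is $\sum_{\nu\in C_\lambda}x^{\operatorname{cd}(\nu)}$, except exactly when $\lambda$ is $(5)$, $(6)$ or $(7)$.*

Some hypothesis is needed in (ii): for $\lambda=(2,2)$ the two polynomials are $x+x^2+x^3$ and $x+2x^3$.

**Theorem C.** *For $n\ge3$, the sequence $N_{n,1},\dots,N_{n,n-2}$ is strictly log-concave and attains its maximum at $d=\lfloor n/2\rfloor$. The maximum is unique unless $n=5$. Moreover,*
$$\sup_d\left|\frac{\sigma_nN_{n,d}}{(n-1)!}-\frac1{\sqrt{2\pi}}e^{-(d-m_n)^2/(2\sigma_n^2)}\right|=O(n^{-1/2}). \tag{6}$$

## 2. Proof of Theorem A

We use the bijection of Gessel and Reutenauer [GR] in the following form. Consider pairs $(\tau,w)$, where $\tau$ permutes $\{0,\dots,r-1\}$ and $0\le w_0\le\dots\le w_{r-1}<k$ are integers such that $w_i<w_{i+1}$ whenever $\tau(i)>\tau(i+1)$. Replace each cycle $(i,\tau(i),\dots)$ by the necklace $(w_iw_{\tau(i)}\cdots)$. This is a bijection onto the multisets of primitive necklaces of total length $r$ over $\{0,\dots,k-1\}$.

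The other ingredient is an average over conjugation by rotations. Identity (9) below extends to all permutations the fact from [PZ] that the signature of a degree $d$ cycle has $d-1$ entries equal to $1$. A one-sided average over rotations appears in [F, §3].

**Step 1: coloured types.** We have $s\mid\operatorname{sym}(\nu)$ exactly when $\nu$ commutes with $\rho^r$. Such permutations correspond bijectively to the data
$$\nu(i)=\tau(i)+r\gamma_i\qquad(0\le i<r),$$
where $\tau$ permutes $\mathbb Z_r$ and $0\le\gamma_i<s$.

Give each cycle of $\tau$ the *colour* $c=\sum\gamma_i\bmod s$, summed over that cycle. If the cycle has length $\ell$, then $\nu^\ell(i)=i+rc$ for all $\ell s$ points of $\mathbb Z_n$ above it. These points therefore form $(c,s)$ cycles of $\nu$, each of length $\ell s/(c,s)$.

Fix integers $a_{\ell,c}\ge0$ with $\sum\ell a_{\ell,c}=r$. Let $K$ be the set of those $\nu$ for which $\tau$ has $a_{\ell,c}$ cycles of length $\ell$ and colour $c$, for all $\ell,c$. The description of colours by $\nu^\ell(i)=i+rc$ shows that $K$ is invariant under conjugation by $\rho$. Each $\nu\in K$ has $sa$ fixed points, where $a=a_{1,0}$.

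Let $d=\operatorname{cd}(\nu)$, and let $g_i\in\{1,\dots,n-1\}$ be the residue of $\nu(i)-\nu(i-1)$ modulo $n$. Then $\sum_{i\in\mathbb Z_n}g_i=nd$. In particular, degree is invariant under conjugation by $\rho$. Since $(g_i)$ is $r$-periodic,
$$rd=g_1+\dots+g_r\equiv\nu(r)-\nu(0)\equiv r\pmod n.$$
Thus $d=1+sj$ for an integer $j=j(\nu)$. We have $0\le j<r$, because $1\le d<n$.

**Step 2: counting lifts.** Let $k=1+sm$ with $m\ge1$. Let $\Omega(\nu)$ be the number of integer sequences
$$0\le y_0<\dots<y_{r-1}<kr,\qquad y_i\equiv\nu(i)\pmod n.$$
Put $\varepsilon(\nu)=1$ if $\nu(n-1)>\nu(0)$, and $\varepsilon(\nu)=0$ otherwise. Then $g_0=\nu(0)-\nu(n-1)+n\varepsilon$.

Write $y_0=\nu(0)+nu_0$ and $y_i=y_{i-1}+g_i+nu_i$, with integers $u_i\ge0$. Then
$$y_{r-1}=\nu(n-1)+rd+n\Big(\sum u_i-\varepsilon\Big),\qquad kr=rd+n(m-j).$$
So the only constraint is $\sum u_i\le m-j+\varepsilon-1$, and
$$\Omega(\nu)=\binom{m-j+\varepsilon(\nu)+r-1}{r}. \tag{7}$$

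**Step 3: necklaces.** The substitution $y_i=\tau(i)+rw_i$ identifies the pairs $(\nu,y)$ with the Gessel–Reutenauer pairs $(\tau,w)$. Here $\gamma_i\equiv w_i\pmod s$, so the colour of a cycle is the letter sum of its necklace modulo $s$.

Read a word of length $\ell$ as an integer in base $k$. This integer is congruent to the letter sum modulo $s$. Hence exactly $(k^\ell-1)/s+\mathbf 1_{c=0}$ words have letter sum $c$ modulo $s$. It follows that, for $t\mid\ell$, the number of these words that are $t$-th powers is
$$\mathbf 1_{(t,s)\mid c}\,(t,s)\frac{k^{\ell/t}-1}s+\mathbf 1_{c=0}.$$
By Möbius inversion, there are $M_{\ell,c}(k)$ primitive necklaces of length $\ell$ and colour $c$. The one exception is $\ell=1$, $c=0$, where there are $M_{1,0}(k)+1=m+1$. Since $\binom{m+a}a=\frac{m+a}m\binom{m+a-1}a$, we obtain
$$\sum_{\nu\in K}\Omega(\nu)=\frac{m+a}m\prod_{\ell,c}\binom{M_{\ell,c}(k)+a_{\ell,c}-1}{a_{\ell,c}}. \tag{8}$$

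**Step 4: averaging.** Let $\nu_i=\rho^{-i}\nu\rho^i$, and let $\delta_i\in\{0,\dots,n-1\}$ be the residue of $\nu(i)-i$. Then $\nu_i(0)=\delta_i$ and $\nu_i(n-1)=\delta_{i-1}-1+n\mathbf 1_{\delta_{i-1}=0}$. Consequently
$$g_i=\delta_i-\delta_{i-1}+1-n\mathbf 1_{\delta_{i-1}=0}+n\varepsilon(\nu_i).$$
Summing over $i\in\mathbb Z_n$ gives
$$\sum_i\varepsilon(\nu_i)=d-1+\operatorname{fix}(\nu)=s(j+a). \tag{9}$$
By (7) and Pascal's rule, the average of $\Omega(\nu_i)$ is therefore
$$\binom{m-j+r-1}r+\frac{j+a}r\binom{m-j+r-1}{r-1}=\frac{m+a}r\binom{m-j+r-1}{r-1}.$$
Sum this over $K$ and compare with (8). The factor $m+a$ cancels. As $r/m=n/(k-1)$, we get
$$\sum_{\nu\in K}\binom{m-j(\nu)+r-1}{r-1}=\frac n{k-1}\prod_{\ell,c}\binom{M_{\ell,c}(k)+a_{\ell,c}-1}{a_{\ell,c}}.$$
Both sides are polynomials in $m$, so the identity also holds at $m=0$.

Now sum over all $(a_{\ell,c})$ that give cycle type $\lambda$. Since $0\le j(\nu)<r$, the result is
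$$\sum_jF^s_{\lambda,1+sj}\,x^j=(1-x)^r\sum_{m\ge0}Q_{\lambda,s}(1+sm)\,x^m. \tag{10}$$
This is (3). The formulas (4) follow from Möbius inversion and Burnside's lemma. Finally, $\nu$ is an $n$-cycle exactly when $\tau$ is an $r$-cycle whose colour is prime to $s$, which gives (5). ∎

## 3. The main estimate

For a real polynomial $f$ of degree $p$, define the polynomial
$$\mathcal Wf(x)=(1-x)^{p+1}\sum_{k\ge1}f(k)x^{k-1}.$$

**Proposition 1.** *Let $n\ge13$ and let $q>1$ be a squarefree divisor of $n$. Suppose that $q\ne2$ or $4\mid n$. Put $D(k)=\sum_{t\mid q}\mu(t)[n/t]_k$. Then $\mathcal WD$ has degree $n-3$ and has $n-3$ distinct negative zeros.*

We find sign changes using a power series near $0$ and $\infty$, and a partial fraction expansion in between. Both expansions are classical tools for the zeros of Eulerian polynomials; compare [S].

### 3.1. Preliminaries

We have $D(k)=P(k)/(k-1)$, where $P(k)=\sum_{t\mid q}\mu(t)k^{n/t}$. Thus
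$$D(0)=0,\qquad 0<D(1)=n\prod_{p\mid q}(1-1/p)<n.$$
Also $D(-1)=0$. This is clear if $q=2$ and $4\mid n$. Otherwise, choose an odd prime $p\mid q$ and pair $t$ with $tp$ in $P(-1)$.

For integers $j\ge2$ we have $|P(\pm j)-(\pm j)^n|\le2j^{\lfloor n/2\rfloor}\le j^n/64$. Hence $D(j)>0$, the sign of $D(-j)$ is $(-1)^{n-1}$, and
$$\frac{63}{64}\,\frac{j^n}{j\mp1}\le|D(\pm j)|\le\frac{65}{64}\,\frac{j^n}{j\mp1}. \tag{11}$$

The rational function $\Phi(x)=x\,\mathcal WD(x)/(1-x)^n$ has the standard expansions
$$\Phi(x)=\sum_{j\ge1}D(j)x^j\quad(|x|<1),\qquad \Phi(x)=-\sum_{j\ge0}D(-j)x^{-j}\quad(|x|>1). \tag{12}$$
The first nonzero term of the second series has $j=2$, so $\deg\mathcal WD=n-3$. It suffices to find $v_1>\dots>v_{n-2}$ such that
$$(-1)^k\Phi(-e^{-v_k})>0. \tag{13}$$

By (12), any sufficiently large $v_1$ and any sufficiently negative $v_{n-2}$ will do. Put $v_2=n\log(3/2)$. For $3\le k\le n-3$, let $\kappa=\min(k,n-k)$ and put
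$$v_k=\begin{cases}n/\kappa&\text{if }2\kappa^2\le n\text{ and }k=\kappa,\\ -n/\kappa&\text{if }2\kappa^2\le n\text{ and }k=n-\kappa,\\ \pi\cot(\pi k/n)&\text{if }2\kappa^2>n.\end{cases}$$
These numbers decrease with $k$, because $|\pi\cot(\pi k/n)|<n/\kappa$ and $\log(3/2)>1/3$.

### 3.2. The outer range

Suppose that nonnegative numbers $a_j$ increase up to $j=\kappa$ and then decrease to $0$, and that $a_{\kappa-1}+a_{\kappa+1}<a_\kappa$. Then $\sum(-1)^ja_j$ has sign $(-1)^\kappa$. We apply this to (12). Write $\gamma=65/63$.

For $k=2$, let $a_j=D(j)(2/3)^{nj}$. By (11),
$$\frac{a_1}{a_2}\le\frac{64}{63}\,n\Big(\frac34\Big)^n<0.32,\qquad \frac{a_{j+1}}{a_j}\le\gamma\,\frac{j-1}j\Big(\frac{2j+2}{3j}\Big)^n<0.52\quad(j\ge2).$$
This proves (13) for $k=2$.

Now let $\kappa\ge3$ and $n\ge2\kappa^2$, so that $n\ge18$. Put $a_j=|D(\pm j)|e^{-nj/\kappa}$, where the sign is that of $v_k$. By (11) and the series for $\log(1\pm1/\kappa)$,
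$$\frac{a_{j+1}}{a_j}\le\gamma\,\frac{j+1}{j+2}\,e^{-1+2/(3\kappa)}<1\qquad(j\ge\kappa),$$
$$\frac{a_{j-1}}{a_j}\le\gamma\,\frac{j-1}{j-2}\,e^{-1-2/(3\kappa)}<1\qquad(3\le j\le\kappa).$$
Also $a_1/a_2\le\frac{64}{63}\,3n\,(e^{1/3}/2)^n<1$.

We have $\log\frac{\kappa+2}{\kappa+1}\ge\frac2{2\kappa+3}\ge\frac2{3\kappa}$. The quantity $\frac{\kappa-1}{\kappa-2}e^{-2/(3\kappa)}$ is less than $1.61$ for $\kappa=3$, and less than $3/2$ for $\kappa\ge4$. Therefore
$$\frac{a_{\kappa+1}+a_{\kappa-1}}{a_\kappa}\le\frac\gamma e\,(1+1.61)<1.$$
The term $j=\kappa$ of the relevant series in (12) has sign $(-1)^k$, so (13) holds.

### 3.3. The inner range

Let $\kappa\ge3$ and $2\kappa^2>n$. Write $D(z)=\sum_{j=1}^{n-1}c_jz^j$. Then
$$c_j=\sum_{t\mid q,\ n/t>j}\mu(t)=-\sum_{t\mid q,\ n/t\le j}\mu(t),$$
so
$$c_j=1\quad(j\ge n/2),\qquad |c_j|\le\min\Big(j,\frac n{j+1}\Big). \tag{14}$$

For $j\ge1$, the rational function $L_j(x)=\sum_{m\ge1}m^jx^m$ satisfies
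$$L_j(e^{-w})=j!\sum_{l\in\mathbb Z}(w+2\pi\mathrm il)^{-j-1}. \tag{15}$$
This follows by differentiating the partial fraction expansion of $1/(e^w-1)$.

Take $w=v_k+\pi\mathrm i=Re^{\mathrm i\theta}$, where $\theta=\pi k/n$ and $R=\pi/\sin\theta$. The terms $l$ and $-1-l$ of (15) are complex conjugates, and $|w+2\pi\mathrm il|^2=R^2+4\pi^2l(l+1)$. Since $\Phi=\sum c_jL_j$, we get
$$\frac{(-1)^kR^n}{2(n-1)!}\,\Phi(-e^{-v_k})=\sum_{j=1}^{n-1}c_jb_j\big(\cos((n-1-j)\theta)+E_j\big),\qquad b_j=\frac{j!\,R^{n-1-j}}{(n-1)!}, \tag{16}$$
where
$$|E_j|\le\eta_j:=\sum_{l\ge1}\Big(1+\frac{4\pi^2l(l+1)}{R^2}\Big)^{-(j+1)/2}\le\frac{R^2}{2\pi^2(j+1)}. \tag{17}$$
The last step uses Bernoulli's inequality and $\sum_{l\ge1}1/(l(l+1))=1$.

Note that $b_{n-1}=1$ and $b_j/b_{j+1}=R/(j+1)$. In particular $(b_j)$ is log-convex, so on any interval it is largest at an endpoint. We show that (16) is positive.

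**Case $n\ge18$.** Here $\kappa\ge4$ and $\kappa>\sqrt{n/2}$. Since $y/\sin y$ increases on $(0,\pi/2]$, these two inequalities give
$$R\le0.272\,n,\qquad R\le\frac\pi3\sqrt{2n}.$$
Thus $\eta_j\le n/(9(j+1))$, and the term $j=n-1$ of (16) is at least $8/9$.

Let $h=\lceil n/2\rceil-1$. We have $b_{n-2}\le0.288$, and $b_j\le0.089\cdot0.544^{\,n-3-j}$ for $h\le j\le n-3$. The terms with $h<j\le n-2$ therefore have total absolute value at most
$$\frac{11}9\Big(0.288+\frac{0.089}{0.456}\Big)<0.6.$$

Next, $b_h\le0.089\cdot0.544^{(n-5)/2}\le0.41\cdot0.74^n$. Stirling's lower bound for $n!$ gives
$$b_1\le\frac{(0.272e)^n}{0.272^2\,n\sqrt{2\pi n}}\le0.41\cdot0.74^n.$$
By (14) and log-convexity, the terms with $j\le h$ have total absolute value at most
$$0.41\cdot0.74^n\sum_{j=1}^h\Big(j+\frac n9\Big)\le0.41\cdot0.19\,n^2\,0.74^n<0.12.$$
Hence (16) exceeds $8/9-0.6-0.12>0$.

**Case $13\le n\le17$.** Now $q$ has at most two prime factors, so $|c_j|\le1$. From $\kappa\ge3$ we get $R\le0.365\,n$ and $R<6$. Since $6/\sqrt{36+8\pi^2}<0.56$, (17) gives
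$$\eta_j\le0.56^{j-1}\eta_1\le0.56^{j-1}.$$

The bound $j!\,(0.365n)^{n-1-j}/(n-1)!$ for $b_j$ is nonincreasing in $n$ when $n-j$ is fixed. It is also decreasing in $n$ when $j$ is fixed, because $0.365e<1$. Evaluating it at $n=13$ shows that $b_j\le B_j$ and $b_{j+n-13}\le B_j$ for $1\le j\le12$, where
$$(B_1,\dots,B_{12})=(.058,\ .025,\ .016,\ .013,\ .014,\ .018,\ .026,\ .043,\ .081,\ .171,\ .396,\ 1).$$
By log-convexity, $b_j\le B_4$ for $4\le j\le n-9$. Therefore
$$\sum_{j=1}^{n-3}b_j\le\sum_{j=1}^{10}B_j+4B_4<0.52,\qquad \sum_{j=1}^{n-1}b_j\eta_j\le\sum_{j=1}^{12}B_j\,0.56^{j-1}+\frac{0.56^{12}}{0.44}<0.1.$$
Finally, $b_{n-2}^2\le b_{n-3}$. Completing the square in $\cos\theta$ gives
$$b_{n-2}\cos\theta+b_{n-3}\cos2\theta\ge-b_{n-3}-\tfrac18.$$
Hence (16) exceeds $1-\frac18-0.52-0.1>0$. This proves (13) in all cases, and with it Proposition 1. ∎

## 4. Proof of Theorem B

Call a polynomial $f$ *good* if its leading coefficient is positive and $\mathcal Wf$ has only real nonpositive zeros. We use three known facts.

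- **(W)** A product of good polynomials is good (Wagner [W]).
- **(B)** If $f(m+1)=\sum_{i=0}^pu_im^i(m+1)^{p-i}$, with $u_i\ge0$ not all zero, then $f$ is good (Brändén [B, Theorem 4.2]).
- **(E)** If $f$ is good and $f(1)>0$, then $k\mapsto f(1+s(k-1))$ is good for every integer $s\ge1$.

Fact (E) follows from the Aissen–Schoenberg–Whitney–Edrei theorem; see [B, Theorem 2.1]. For $a_0>0$, that theorem says that the Toeplitz matrix $(a_{i-j})$ has only nonnegative minors exactly when
$$\sum a_ix^i=a_0e^{\gamma x}\frac{\prod(1+\alpha_ix)}{\prod(1-\beta_ix)}$$
with $\gamma,\alpha_i,\beta_i\ge0$ and $\sum(\alpha_i+\beta_i)<\infty$. Apply it to $a_i=f(i+1)$, and then to the submatrix $(a_{si-sj})$.

For $\ell\ge2$, put $f_\ell(k)=(k-1)\Delta_\ell(k)/\ell$. This is the number of primitive necklaces of length $\ell$ on $k$ letters.

### 4.1. Small cases

The table lists the coefficients of $\mathcal Wf$ by increasing powers of $x$, after removing a positive constant and a power of $x$. At the listed points $x=-\xi$, the resulting polynomial has signs $-,+,-,\dots$. Together with the signs at $0$ and $-\infty$, this locates all its zeros. So each listed $f$ is good.

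| $f$ | coefficients | $\xi$ |
|---|---|---|
| $\Delta_8$ | 1, 52, 358, 584, 245, 20 | 1/20, 1/2, 1, 3 |
| $\Delta_9$ | 1, 75, 918, 2758, 2373, 567, 28 | 1/20, 1/4, 1, 2, 10 |
| $\Delta_{10}$ | 4, 950, 19680, 99250, 153860, 77466, 11320, 350 | 1/50, 1/6, 1/2, 1, 3, 10 |
| $\Delta_{11}$ | 10, 1936, 66616, 534688, 1365100, 1233760, 389224, 36784, 682 | 1/50, 1/10, 1/3, 1, 2, 5, 20 |
| $\Delta_{12}$ | 4, 3972, 217344, 2671560, 10568280, 15593376, 8893248, 1851096, 116580, 1340 | 1/100, 1/20, 1/5, 1/2, 1, 3, 10, 30 |
| $f_6$ | 9, 53, 47, 11 | 1, 2 |
| $f_7$ | 3, 28, 58, 28, 3 | 1/3, 1, 3 |
| $\Delta_5f_6$ | 27, 1095, 8953, 22765, 20509, 6497, 623, 11 | 1/20, 1/4, 1, 2, 5, 20 |
| $\Delta_5f_7$ | 3, 172, 2122, 8388, 12372, 7060, 1470, 92, 1 | 1/20, 1/6, 1/2, 1, 2, 6, 20 |
| $\Delta_6f_7$ | 27, 2665, 49998, 294926, 665184, 617668, 235130, 33722, 1469, 11 | 1/30, 1/8, 1/3, 2/3, 3/2, 3, 8, 30 |

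Also $\mathcal Wf_5=6x(1+x)^2$, and $\mathcal W\Delta_n$ equals $1$, $2$ and $2+4x$ for $n=2,3,4$.

For $n=5,6,7$, the polynomial $g=\mathcal W\Delta_n$ is respectively
$$2(2+5x+5x^2),\qquad 2(1+21x+27x^2+11x^3),\qquad 6(1+14x+56x^2+42x^3+7x^4).$$
A real-rooted polynomial satisfies $g'^2-gg''\ge0$ on $\mathbb R$. This fails at $x=-1/2$, $-1$ and $-1/7$ respectively, so these three polynomials are not real-rooted.

### 4.2. Part (i)

For $s=1$ we have $W_{n,1}=\mathcal W\Delta_n$. Section 4.1 covers $n\le12$. For $n\ge13$, apply Proposition 1 with $q$ the product of the primes dividing $n$.

Now let $s\ge2$ and $r=n/s$. Let $q$ be the product of the primes that divide $r$ but not $s$, and put $D(k)=\sum_{t\mid q}\mu(t)[r/t]_k$. By (5) and (10), we must show that $D(1+s(k-1))$ is good. If $r\ge13$ and $q$ has at least two prime factors, this follows from Proposition 1 and (E).

Otherwise, put $y=m/(m+1)$, $X=1+(s-1)y$ and $Y=1-y$. Then
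$$D(1+sm)=(m+1)^{r-1}\frac{U(y)}{sy},\qquad U=\sum_{t\mid q}\mu(t)\big(X^{r/t}Y^{r-r/t}-Y^r\big).$$
Since $U(0)=0$ and $\deg U\le r$, by (B) it suffices to show that the coefficients $U_j$ of $U$ are nonnegative.

If $q$ is $1$ or a prime, then $U=X^r-X^aY^{r-a}$ for some $a<r$. The claim follows because the coefficients of $X$ dominate the absolute values of those of $Y$.

The remaining cases are $q=6$, $r\in\{6,12\}$, $s\ge5$, and $q=r=10$, $s\ge3$. Here the terms $Y^r$ cancel. Put $J_i=r^i\prod_{p\mid q}(1-p^{-i})$, so that $J_2\ge rJ_1>0$. Direct expansion gives
$$U_1=sJ_1>0,\qquad 2U_2=s^2J_2-2rsJ_1-s(s-2)J_1\ge s(s-2)(r-1)J_1>0.$$
For $j\ge3$, Maclaurin's inequality bounds the absolute value of $[y^j]X^{r/t}Y^{r-r/t}$ by $\binom rj(1+(s-2)/t)^j$. Hence
$$U_j\ge\binom rj(s-1)^j\Big(1-\sum_{t\mid q,\ t>1}\Big(\frac1t+\frac{1-1/t}{s-1}\Big)^j\Big).$$
The three bases in the last sum are at most $\frac58,\frac12,\frac38$ when $q=6$, and at most $\frac34,\frac35,\frac{11}{20}$ when $q=10$. In both cases their cubes sum to less than $1$. This proves (i).

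### 4.3. Part (ii)

The polynomials $k-1$ and $\binom{k+b-1}b$, for $b\ge0$, are good, since their images under $\mathcal W$ are $x$ and $1$. By (i), (W) and §4.1, every $f_\ell$ is good.

Let $\lambda$ have $a$ parts equal to $1$, and let $\Lambda$ be the set of its other parts. For $s=1$ we have $j+1-\varepsilon=\operatorname{des}(\nu)$ in (7). So the necklace count of §2 gives the known formula [GR, DMP]
$$\sum_{\nu\in C_\lambda}x^{\operatorname{des}(\nu)}=\mathcal W\left(\binom{k+a-1}a\prod_{\ell\in\Lambda}f_\ell\right).$$
This is real-rooted by (W).

By (10), we have $\sum_{\nu\in C_\lambda}x^{\operatorname{cd}(\nu)-1}=\mathcal WQ_{\lambda,1}$, where
$$Q_{\lambda,1}(k)=\frac n{k-1}\binom{k+a-2}a\prod_{\ell\in\Lambda}f_\ell(k).$$
If $a\ge1$, this equals $\frac na\binom{k+a-2}{a-1}\prod f_\ell$, which is good.

If $a=0$, it is a positive multiple of $\Delta_b\prod_{\ell\in\Lambda\setminus\{b\}}f_\ell$, for any chosen $b\in\Lambda$. This is good if we can choose $b\notin\{5,6,7\}$. If $\Lambda\subseteq\{5,6,7\}$ and $|\Lambda|\ge2$, use the last three rows of the table and (W). Only the three stated exceptions remain. ∎

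## 5. Proof of Theorem C

For $n\le12$, the claims about log-concavity and the maximum can be read off from §4.1. Let $n\ge13$. By Proposition 1, $W_{n,1}$ has degree $n-3$ and only negative zeros. Newton's inequalities give strict log-concavity.

Factoring $W_{n,1}$ shows that, for a uniformly random $n$-cycle $\nu$, the variable $S=\operatorname{cd}(\nu)-1$ is distributed as a sum of $N=n-3$ independent Bernoulli variables. We use two standard results on such sums, both reviewed in [P].

- If $S$ has standard deviation $\sigma$, then $\sigma\Pr(S=b)$ differs from the standard normal density at $(b-\mathbb ES)/\sigma$ by at most $C/\sigma$. Here $b$ is any integer and $C$ is an absolute constant.
- Every mode of $S$ is at distance less than $1$ from $\mathbb ES$. If $b+1-\frac1{N-b+1}<\mathbb ES\le b+1$ for an integer $0\le b<N$, then $b+1$ is the unique mode (Darroch [D]).

The first result and (2) give (6).

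For even $n$, take $b=n/2-2$ in the second result. Then $N-b+1=n/2$ and $\mathbb ES=b+1-\frac1{n-1}$. So the unique mode of the degree is $n/2$.

For odd $n=2h+1$, the second result shows that any mode of the degree is $h$ or $h+1$. It remains to prove that $N_{n,h}>N_{n,h+1}$.

Use the notation of §3.3 with $D=\Delta_n$. Then
$$N_{n,h+1}-N_{n,h}=[x^{h+1}]\,(1-x)^{n+1}\sum_jc_jL_j(x).$$
Put $Z_p(\theta)=\sum_{l\in\mathbb Z}(\theta+2\pi l)^{-p}$. Integrate over $x=e^{-\mathrm i\theta}$, apply (15), and take real parts. This gives
$$N_{n,h}-N_{n,h+1}=\frac1{2\pi}\int_0^{2\pi}\Big(2\sin\frac\theta2\Big)^{n+1}\sum_{\substack{1\le j\le n-2\\ j\text{ odd}}}(-1)^{(n-2-j)/2}c_j\,j!\,Z_{j+1}(\theta)\,d\theta. \tag{18}$$
We show that the inner sum is positive on $(0,2\pi)$.

We have $Z_2=1/(4\sin^2(\theta/2))\ge1/4$ and $Z_4=Z_2''/6=Z_2^2-Z_2/6$. Thus $Z_4/Z_2\ge1/12$. By the Cauchy–Schwarz inequality, $Z_{p+2}/Z_p$ is nondecreasing in even $p$, so it is always at least $1/12$.

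For odd $j$, put $K_j=j!\,Z_{j+1}/(j+1)>0$. Then
$$\frac{K_{j+2}}{K_j}\ge\frac{(j+1)^2(j+2)}{12(j+3)}.$$
The right side is at least $\frac14$, $1$, $2$ for $j=1,3,5$, and at least $4$ for $j\ge7$.

Let $H_j=(K_1+K_3+\dots+K_{j-2})/K_j$. Then $H_1=0$ and $H_{j+2}=(H_j+1)K_j/K_{j+2}$. Successively,
$$H_3\le4,\qquad H_5\le5,\qquad H_7\le3,\qquad H_9\le1,\qquad H_j\le\tfrac12\quad(j\ge11).$$
By (14), the inner sum in (18) is at least $K_{n-2}\,(n-1-nH_{n-2})$, which is positive. ∎
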